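\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[A short proof of weak dispersive estimates]{A short proof of the weak dispersive estimates for repulsive long range potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global in time local smoothing estimates of Barcel\'o, Ruiz, Vega and Vilela for the Schr\"odinger equation with a repulsive long range potential and data in $L^2(\R^d)$, $d\ge3$. A differential inequality in the radial variable bounds the spectral projections of the Hamiltonian, and Parseval's identity turns this bound into the estimates for the evolution. Neither resolvent estimates nor weighted singular integrals are needed. In dimension three the smallness condition on the potential is relaxed by a factor of two.
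\end{abstract}
\maketitle

\section{Introduction}

Let $H=-\Delta+V$, where $V$ is a real potential on $\R^d$ and $d\ge3$. This note is about the local smoothing of the solution $e^{itH}u_0$ of
\[
\left\{\begin{array}{ll}
i\partial_tu+Hu=0, & (x,t)\in\R^d\times\R,\\
u(\cdot,0)=u_0\in L^2(\R^d),
\end{array}\right.
\]
when $V$ is repulsive and may decay slowly. We take $V$ locally integrable in $\R^d\setminus\{0\}$, and read inequalities for its radial derivative $\partial_rV$ in the sense of distributions there. For $V\ge0$, $H$ is the self-adjoint operator associated with the closed form $\int(|\nabla u|^2+V|u|^2)\,dx$ on $\{u\in H^1(\R^d):V^{1/2}u\in L^2(\R^d)\}$.

We prove the following result.

\begin{theorem}\label{main}
Suppose that
\begin{itemize}
\item[i)] $V\ge0$;
\item[ii)] for some $\gamma>0$, one of the following holds:
\begin{itemize}
\item $d>3$ and, for some $\eta>0$,
\begin{equation}\label{high}
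\gamma V+|x|\,\partial_rV\le(1-\eta)\frac{(d-1)(d-3)}{2|x|^2};
\end{equation}
\item $d=3$ and, for some function $W\ge0$,
\begin{equation}\label{three}
\gamma V+|x|\,\partial_rV\le W(|x|),\qquad \int_0^\infty tW(t)\,dt<1.
\end{equation}
\end{itemize}
\end{itemize}
Then every $u_0\in L^2(\R^d)$ satisfies
\begin{equation}\label{smoothing}
\sup_{R>0}\frac1R\int_{B(0,R)}\int_{-\infty}^{\infty}|D^{\frac12}e^{itH}u_0(x)|^2\,dt\,dx\le C\|u_0\|_2^2
\end{equation}
and
\begin{equation}\label{potential}
\sup_{R>0}\frac1R\int_{B(0,R)}V^{\frac12}(x)\int_{-\infty}^{\infty}|e^{itH}u_0(x)|^2\,dt\,dx\le C\|u_0\|_2^2.
\end{equation}
Here $D^{1/2}$ is the Fourier multiplier with symbol $|\xi|^{1/2}$. The constant $C$ depends only on $d$, $\gamma$ and either $\eta$ or $\int_0^\infty tW(t)\,dt$.
\end{theorem}

With $\frac12$ in place of $1$ in \eqref{three}, this is the main theorem of Barcel\'o, Ruiz, Vega and Vilela \cite[Theorem 1.1]{BRVV}. It applies, for instance, to $V(x)=V_\infty(x/|x|)\,|x|^{-\gamma}$ for every $\gamma>0$ and every integrable $V_\infty\ge0$.

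For $V=0$, local smoothing is due to Constantin and Saut \cite{CS}, Sj\"olin \cite{S} and Vega \cite{V}. The use of positive commutators for repulsive potentials goes back to Lavine \cite{L} and Arai \cite{A}. Barcel\'o, Ruiz and Vega \cite{BRV} allow $\gamma=0$ and estimate the full gradient for data in $H^{1/2}(\R^d)$. Mizutani \cite{Mi} obtains weighted versions of \eqref{smoothing} by a perturbative method, under the condition $|x|V\in L^{d,\infty}$, which excludes long range potentials.

The only earlier proof of \eqref{smoothing} and \eqref{potential} in this generality that we know of is that of \cite{BRVV}. It first bounds the resolvent at all non-real energies in Morrey--Campanato norms, by combining Morawetz multipliers with those of Perthame and Vega \cite{PV}. For $d=3$ one of the multipliers is built by solving a biharmonic equation. The half derivative is then reached through complex interpolation, the theory of $A_2$ weights and Kato's theory of smooth operators.

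The proof below rests on the observation that the much weaker inequality
\begin{equation}\label{idea}
\frac1R\int_{B(0,R)}\big(|\nabla u|^2+(V+\tau)|u|^2\big)\,dx\le C\,\|(H-\tau)u\|_2\,\|H^{\frac12}u\|_2,\qquad\tau\ge0,
\end{equation}
is enough. The energy $\tau$ is real and the right hand side carries no weights, so \eqref{idea} can be obtained by integrating one differential inequality in $r=|x|$, with no multiplier to construct. We apply it to functions whose energy lies in a short interval, and add up the intervals by Parseval's identity.

The tools are not new. The function $F$ that we differentiate is the spherical energy, which goes back to Kato \cite{K59} and was used for resolvent bounds by Cardoso and Vodev \cite{CV} and Datchev \cite{D}. The work closest to ours in method is that of Christiansen and Datchev \cite{CD} on the half line and of Larra\'in-Hubach, Li, Shapiro and Tiller \cite{LLST} for $d\ge3$. They compute the same derivative for repulsive potentials, with $\partial_rV\le-c\,(1+r)^{-1}V^+$ in \cite{LLST}, and get resolvent bounds with weights $(1+r)^{-s}$, $s>\frac12$. Controlling $W$ by the spherical means of $|u|^2$ is an idea of \cite{BRVV}. That a bound for spectral projections implies smoothing is Kato's criterion \cite[Theorem 5.1]{K66}, and we include a proof of the case we need. What this note adds is the reduction to \eqref{idea} and the derivation of \eqref{idea} from the spherical energy, in particular the treatment of $W$. We do not recover the resolvent estimates of \cite{BRVV}, and we do not discuss the attractive perturbations also studied there.

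Section 2 contains the proof of Theorem \ref{main}. Three formulas in polar coordinates are checked in Appendix 1, and an elementary inequality for $D^{1/2}$ is proved in Appendix 2.

\medskip
\noindent{\bf Notation.} We write $\|\cdot\|_2$ for the norm of $L^2(\R^d)$, and
\[
\|u\|_X^2=\sup_{R>0}\frac1R\int_{B(0,R)}|u|^2\,dx .
\]
The unit sphere is $S$ and its Laplacian is $\Delta_S$. On $L^2(S)$ we use the real inner product $\langle a,b\rangle=\Re\int_Sa\bar b\,d\omega$ and its norm $\|\cdot\|$. The spectral projection of $H$ on an interval $I$ is $P_I$. Constants called $C_d$ depend only on $d$. Finally,
\[
k=\frac{d-1}2,\qquad \mu=k(k-1)=\frac{(d-1)(d-3)}4\ge0 .
\]

\section{Repulsive potentials}

Since $V\ge0$, condition ii) survives when $\gamma$ is decreased. So we may assume that $\gamma\le1$, and that $\gamma\le2\eta$ if $d>3$. Putting $W=0$ for $d>3$, both \eqref{high} and \eqref{three} then give
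\begin{equation}\label{hyp}
\gamma V+r\,\partial_rV\le(2-\gamma)\frac{\mu}{r^2}+W(r),\qquad w:=\int_0^\infty rW(r)\,dr<1 .
\end{equation}
Until the last step of the proof we also assume that, for some $N$,
\begin{equation}\label{trunc}
V(x)\le N|x|^{-\gamma}.
\end{equation}
By Hardy's inequality $\||x|^{-1}u\|_2\le2\|\nabla u\|_2$, multiplication by such a $V$ is bounded from $H^1(\R^d)$ to $L^2(\R^d)$. Hence the domain of $H$ is $H^2(\R^d)$. None of our estimates will depend on $N$.

\subsection{Estimates for the Helmholtz equation}

\begin{theorem}\label{apriori}
Let $V\ge0$ satisfy \eqref{hyp} and \eqref{trunc} with $0<\gamma\le1$. Let $\tau\ge0$, $u\in H^2(\R^d)$ and $f=(H-\tau)u$. Then, for all $R>0$,
\begin{equation}\label{basic}
\frac1R\int_{B(0,R)}\big(|\nabla u|^2+(V+\tau)|u|^2\big)\,dx\le\frac{12}{\gamma(1-w)}\,\|f\|_2\,\|H^{\frac12}u\|_2 .
\end{equation}
\end{theorem}

\begin{proof}
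Both sides are continuous on $H^2(\R^d)$, so we take $u\in C_c^\infty(\R^d)$. Regard $v(r)=r^ku(r\,\cdot)$ and $g(r)=r^kf(r\,\cdot)$ as functions of $r>0$ with values in $L^2(S)$. The equation becomes
\begin{equation}\label{ode}
-v''+Uv-\tau v=g,\qquad U=\frac{\mu-\Delta_S}{r^2}+V\ge0 .
\end{equation}
Define
\[
m=\|v\|^2,\qquad p=\langle Uv,v\rangle\ge0,\qquad F=\|v'\|^2+\tau m-p .
\]
These functions vanish for large $r$. As $r\to0$ we have $m=O(r^{d-1})$, $m'=O(r^{d-2})$ and $p=O(r^{d-1-\gamma}+\mu r^{d-3})$. In particular $p\to0$, because $\mu=0$ when $d=3$. Direct computation (see Appendix 1) gives
\begin{gather}
\int_{B(0,R)}\big(|\nabla u|^2+V|u|^2\big)\,dx=\int_0^R\big(\|v'\|^2+p\big)\,dr-k\,\frac{m(R)}R,\label{id1}\\
2\|v'\|^2-\tfrac12m''=F+\langle g,v\rangle,\label{id2}\\
F'\ge\frac{\gamma p-Wm}{r}-2\langle g,v'\rangle\qquad\text{in }\mathcal D'(0,\infty).\label{id3}
\end{gather}

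Consider the finite quantities
\[
A=\|f\|_2\,\|H^{\frac12}u\|_2,\qquad M=\sup_{r>0}\frac{m(r)}{r^2},\qquad K=2A+wM .
\]
We shall prove that
\begin{equation}\label{step1}
F(R)+\gamma\int_R^\infty\frac pr\,dr\le K\qquad\text{for a.e. }R>0,
\end{equation}
and that
\begin{equation}\label{step2}
M\le K+2A .
\end{equation}
These two estimates imply \eqref{basic}. Indeed, \eqref{step2} gives $K\le4A+wK$, that is, $K\le4A/(1-w)$. Since $F\ge-p$ and $p\to0$ at the origin, \eqref{step1} gives both $F\le K$ and $\gamma\int_0^\infty p\,r^{-1}dr\le K$. By \eqref{id1}, the left hand side of \eqref{basic} is therefore at most
\[
\frac1R\int_0^R(F+2p)\,dr\le K+2\int_0^\infty\frac pr\,dr\le\frac{3K}\gamma\le\frac{12A}{\gamma(1-w)} .
\]

\noindent\underline{Proof of \eqref{step1}}.
Integrate \eqref{id3} from $R$ to infinity:
\[
F(R)+\gamma\int_R^\infty\frac pr\,dr\le2\int_0^\infty\|g\|\,\|v'\|\,dr+\int_0^\infty rW\,\frac m{r^2}\,dr .
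\]
The last integral is at most $wM$. The one before it is at most $A$, because $\int_0^\infty\|g\|^2dr=\|f\|_2^2$ and, by \eqref{id1} with $R$ large, $\int_0^\infty\|v'\|^2dr\le\|H^{1/2}u\|_2^2$.

\smallskip
\noindent\underline{Proof of \eqref{step2}}.
By the Cauchy--Schwarz and Hardy inequalities,
\[
m(R)\le R\int_0^R\|v'\|^2dr,\qquad \int_0^R\langle g,v\rangle\,dr\le R\,\|f\|_2\,\big\||x|^{-1}u\big\|_2\le2RA .
\]
Integrating \eqref{id2} over $(0,R)$ and using $F\le K$, we get
\[
\frac{2m(R)}R-\frac{m'(R)}2\le(K+2A)R,\qquad\text{that is,}\qquad-\Big(\frac{m(R)}{R^4}\Big)'\le\frac{2(K+2A)}{R^3}.
\]
One more integration, from $r$ to infinity, yields $m(r)\le(K+2A)r^2$.
\end{proof}

\begin{remark}
Estimate \eqref{step2} is needed only to absorb $W$. For $d>3$ we have $K=2A$, and \eqref{step1} alone proves the theorem.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

Fix $R>0$. For $u\in L^2(\R^d)$ let
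\[
Q_V(u)=\frac1R\int_{B(0,R)}\big(|D^{\frac12}u|^2+V^{\frac12}|u|^2\big)\,dx\in[0,\infty],
\]
the value being $\infty$ if the distribution $D^{1/2}u$ is not in $L^2(B(0,R))$. Weak compactness in $L^2(B(0,R))$ for the first term, and Fatou's lemma for the second, show that
\begin{equation}\label{lsc}
Q_V(u)\le\liminf_nQ_{V_n}(u_n)\qquad\text{if }u_n\to u\text{ in }L^2\text{ and }0\le V_n\to V\text{ a.e.}
\end{equation}
Both \eqref{smoothing} and \eqref{potential} will follow from
\begin{equation}\label{goal}
\int_{-\infty}^\infty Q_V(e^{itH}u_0)\,dt\le2\pi C_0\|u_0\|_2^2,\qquad C_0=\frac{C_d}{\gamma(1-w)} .
\end{equation}

\noindent\underline{Spectral projections}.
Assume \eqref{trunc}. Let $\tau\ge\delta>0$ and let $u$ be in the range of $P_{[\tau-\delta,\tau)}$. Then $u\in H^2(\R^d)$, $\|(H-\tau)u\|_2\le\delta\|u\|_2$ and $\|H^{1/2}u\|_2\le\tau^{1/2}\|u\|_2$. By Theorem \ref{apriori}, each of $\|\nabla u\|_X^2$, $\|V^{1/2}u\|_X^2$ and $\tau\|u\|_X^2$ is at most
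\[
\frac{12}{\gamma(1-w)}\,\delta\,\tau^{\frac12}\|u\|_2^2 .
\]
Now use Lemma \ref{interp} and the Cauchy--Schwarz inequality. The powers of $\tau$ cancel:
\begin{equation}\label{cluster}
Q_V(u)\le C_d\,\|u\|_X\big(\|\nabla u\|_X+\|V^{\frac12}u\|_X\big)\le C_0\,\delta\,\|u\|_2^2 .
\end{equation}

\noindent\underline{Proof of \eqref{goal} under \eqref{trunc}}.
For a positive integer $n$ put
\[
\phi_j=P_{[\frac{j-1}n,\frac jn)}u_0,\qquad u_n(t)=\sum_{j=1}^{n^2}e^{ijt/n}\phi_j .
\]
Since $H\ge0$, the spectral theorem gives, for every $t$,
\[
\|u_n(t)-e^{itH}u_0\|_2\le\frac{|t|}n\|u_0\|_2+\|P_{[n,\infty)}u_0\|_2\longrightarrow0 .
\]
The exponentials $e^{ijt/n}$ are orthogonal on $(-\pi n,\pi n)$. By \eqref{cluster} with $\delta=1/n$,
\[
\int_{-\pi n}^{\pi n}Q_V(u_n(t))\,dt=2\pi n\sum_jQ_V(\phi_j)\le2\pi C_0\sum_j\|\phi_j\|_2^2\le2\pi C_0\|u_0\|_2^2 .
\]
Letting $n\to\infty$, we obtain \eqref{goal} from \eqref{lsc} and Fatou's lemma.

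\smallskip
\noindent\underline{Removal of \eqref{trunc}}.
Let $V_N=\min\{V,N|x|^{-\gamma}\}$. In terms of $Z=|x|^\gamma V$, the inequality in \eqref{hyp} reads $\partial_rZ\le h(r)$, where $h=r^{\gamma-1}\big((2-\gamma)\mu r^{-2}+W\big)\ge0$. Equivalently, for each $s>1$,
\[
Z(sx)-Z(x)\le\int_{|x|}^{s|x|}h(r)\,dr\qquad\text{for a.e. }x .
\]
This remains true when $Z$ is replaced by $\min\{Z,N\}$. So $V_N$ satisfies \eqref{hyp} with the same $\gamma$ and $W$, and \eqref{goal} holds for $V_N$ and $H_N=-\Delta+V_N$ with the same $C_0$.

The forms of the operators $H_N$ increase to the form of $H$. We use two standard facts. If closed nonnegative forms increase to a densely defined form, their operators converge to its operator in the strong resolvent sense \cite[Theorem 3.1]{Si}. Strong resolvent convergence implies strong convergence of the unitary groups \cite[Theorem VIII.21]{RS}. Thus $e^{itH_N}u_0\to e^{itH}u_0$ in $L^2$ for every $t$, and \eqref{lsc} and Fatou's lemma give \eqref{goal} for $V$. \hfill$\square$

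\section{Appendix 1}

We verify \eqref{id1}--\eqref{id3}, in the notation of the proof of Theorem \ref{apriori}.

Since $r^k\partial_ru=v'-kv/r$ and $\mu=k^2-k$,
\[
r^{d-1}\int_S|\partial_ru|^2d\omega=\|v'\|^2+\frac{\mu m}{r^2}-\Big(\frac{km}r\Big)' .
\]
The tangential gradient and the potential contribute $\langle(-r^{-2}\Delta_S+V)v,v\rangle$. Adding these and integrating over $(0,R)$ gives \eqref{id1}.

By \eqref{ode}, $\frac12m''=\|v'\|^2+\langle v'',v\rangle=\|v'\|^2+p-\tau m-\langle g,v\rangle$, which is \eqref{id2}.

For \eqref{id3}, write $p=p_0+p_1$, where $p_0=r^{-2}\langle(\mu-\Delta_S)v,v\rangle\ge\mu m/r^2$ and $p_1=\langle Vv,v\rangle$. Then
\[
p_0'=2\big\langle r^{-2}(\mu-\Delta_S)v,v'\big\rangle-\frac{2p_0}r .
\]
Testing \eqref{hyp} against $|x|^{-1}\chi(|x|)|u(x)|^2$, with $0\le\chi\in C_c^\infty(0,\infty)$, gives
\[
p_1'\le2\langle Vv,v'\rangle+\frac{(2-\gamma)p_0+Wm-\gamma p_1}r\qquad\text{in }\mathcal D'(0,\infty).
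\]
Hence $p'\le2\langle Uv,v'\rangle+(Wm-\gamma p)/r$. Since $F'=2\langle v''+\tau v,v'\rangle-p'$, inequality \eqref{id3} follows from \eqref{ode}.

\section{Appendix 2}

The next lemma is a version for the space $X$ of a familiar interpolation inequality. It is proved by separating small and large scales, in the manner of Hedberg \cite{He}.

\begin{lemma}\label{interp}
If $u\in H^1(\R^d)$, $d\ge2$, then $\|D^{\frac12}u\|_X^2\le C_d\|u\|_X\|\nabla u\|_X$.
\end{lemma}

\begin{proof}
Let $R,\rho>0$. The set $\{\omega\in S:|y-\rho\omega|<R\}$ is empty unless $|y|<R+\rho$, and it has diameter at most $2R/\rho$. So its measure is at most $C_d\min\{1,R/\rho\}^{d-1}\le C_dR/(R+\rho)$. By Fubini's theorem, every $\varphi$ satisfies
\[
\int_S\int_{B(0,R)}|\varphi(x+\rho\omega)|^2\,dx\,d\omega\le\frac{C_dR}{R+\rho}\int_{B(0,R+\rho)}|\varphi(y)|^2\,dy\le C_dR\,\|\varphi\|_X^2 .
\]
Apply this to $u$, and to $\nabla u$ in the formula $u(x+\rho\omega)-u(x)=\int_0^\rho\omega\cdot\nabla u(x+s\omega)\,ds$. We get
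\[
\|u(x+\rho\omega)-u(x)\|_{L^2(B(0,R)\times S)}\le C_dR^{\frac12}\min\{\|u\|_X,\rho\|\nabla u\|_X\}.
\]
By rotation and scaling, $\int_{\R^d}(1-e^{iy\cdot\xi})|y|^{-d-1/2}dy$ is a positive multiple of $|\xi|^{1/2}$. Therefore
\[
D^{\frac12}u=c_d\int_0^\infty\int_S\big(u-u(\cdot+\rho\omega)\big)\,d\omega\,\frac{d\rho}{\rho^{3/2}},
\]
where the integral converges absolutely in $L^2$. Minkowski's inequality now gives
\[
R^{-\frac12}\|D^{\frac12}u\|_{L^2(B(0,R))}\le C_d\int_0^\infty\min\{\|u\|_X,\rho\|\nabla u\|_X\}\,\frac{d\rho}{\rho^{3/2}}=4C_d\|u\|_X^{\frac12}\|\nabla u\|_X^{\frac12}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M. Arai, \textit{Absolute continuity of Hamiltonian operators with repulsive potentials}, Publ. Res. Inst. Math. Sci. 7 (1971/72), 621--635.

\bibitem{BRV} J. A. Barcel\'o, A. Ruiz and L. Vega, \textit{Some dispersive estimates for Schr\"odinger equations with repulsive potentials}, J. Funct. Anal. 236 (2006), 1--24.

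\bibitem{BRVV} J. A. Barcel\'o, A. Ruiz, L. Vega and M. C. Vilela, \textit{Weak dispersive estimates for Schr\"odinger equations with long range potentials}, Comm. Partial Differential Equations 34 (2009), 74--105. We follow the numbering of arXiv:0802.2161.

\bibitem{CV} F. Cardoso and G. Vodev, \textit{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II}, Ann. Henri Poincar\'e 3 (2002), 673--691.

\bibitem{CD} T. J. Christiansen and K. Datchev, \textit{Resolvent estimates on asymptotically cylindrical manifolds and on the half line}, arXiv:1705.08969.

\bibitem{CS} P. Constantin and J.-C. Saut, \textit{Local smoothing properties of dispersive equations}, J. Amer. Math. Soc. 1 (1988), 413--439.

\bibitem{D} K. Datchev, \textit{Quantitative limiting absorption principle in the semiclassical limit}, Geom. Funct. Anal. 24 (2014), 740--747.

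\bibitem{He} L. I. Hedberg, \textit{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{K59} T. Kato, \textit{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. 12 (1959), 403--425.

\bibitem{K66} T. Kato, \textit{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem{LLST} A. Larra\'in-Hubach, Y. Li, J. Shapiro and J. Tiller, \textit{Resolvent bounds for repulsive potentials}, arXiv:2502.05614.

\bibitem{L} R. Lavine, \textit{Commutators and scattering theory. I. Repulsive interactions}, Comm. Math. Phys. 20 (1971), 301--323.

\bibitem{Mi} H. Mizutani, \textit{Global-in-time smoothing effects for Schr\"odinger equations with inverse-square potentials}, arXiv:1610.01745.

\bibitem{PV} B. Perthame and L. Vega, \textit{Morrey--Campanato estimates for Helmholtz equations}, J. Funct. Anal. 164 (1999), 340--355.

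\bibitem{RS} M. Reed and B. Simon, \textit{Methods of Modern Mathematical Physics. I. Functional Analysis}, revised edition, Academic Press, 1980.

\bibitem{Si} B. Simon, \textit{A canonical decomposition for quadratic forms with applications to monotone convergence theorems}, J. Funct. Anal. 28 (1978), 377--385.

\bibitem{S} P. Sj\"olin, \textit{Regularity of solutions to the Schr\"odinger equation}, Duke Math. J. 55 (1987), 699--715.

\bibitem{V} L. Vega, \textit{Schr\"odinger equations: pointwise convergence to the initial data}, Proc. Amer. Math. Soc. 102 (1988), 874--878.

\end{thebibliography}

\end{document}
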